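# Elapsed-time neural networks without delay are dynamically universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the elapsed-time equations for neuron populations with instantaneous transmission. If the firing rate depends on the last two spikes, a purely inhibitory network can reproduce any smooth flow on a compact manifold, up to an arbitrarily small $C^r$ error, on an exponentially attracting invariant manifold. The classical one-spike model, with an excitatory rate that increases with age, can reproduce any such flow as the envelope of a fast oscillation. In particular, both models have smooth stable periodic solutions and chaotic attractors. We also disprove the expected uniqueness of the inhibitory steady state, the conjecture that convergence is always exponential, and a stability conjecture of Cáceres, Cañizo and Torres.

## 1. Introduction

The classical elapsed-time model describes the density $n(t,s)$ of neurons whose last spike occurred $s$ units of time ago:

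$$\partial_t n+\partial_s n+p(s,X(t))\,n=0,\qquad n(t,0)=X(t)=\int_0^\infty p(s,X(t))\,n\,ds. \tag{E1}$$

Torres, Perthame and Salort [1] added the time $a>s$ since the penultimate spike:

$$\begin{gathered}\partial_t n+\partial_s n+\partial_a n+p(s,a,X(t))\,n=0,\\ n(t,0,a)=\int_a^\infty p(a,a',X(t))\,n(t,a,a')\,da',\qquad X(t)=\iint p\,n\,ds\,da .\end{gathered}\tag{E2}$$

The network is *inhibitory* if $\partial_Xp\le0$ and *excitatory* if $\partial_Xp\ge0$. The central question is what these equations can do in the long run.

### Previous results

- Solutions converge exponentially to a unique steady state in perturbative regimes. See [2, 4, 5] for (E1) and [1] for (E2).
- Perthame, Rieutord and Salort [7] proved that (E1) is $L^1$-nonexpansive for every inhibitory rate. If $\inf p>0$, all solutions converge exponentially to the unique steady state.
- Periodic solutions of (E1) were constructed for strongly excitatory rates that are step functions of $s$ [3, 6]. Those in [6] have jumps, except in a degenerate case where $n$ does not determine $X$. For a different, voltage-structured model, a Hopf bifurcation was proved in [9].
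- Cáceres, Cañizo and Torres [8] gave a linear stability criterion for (E1). They describe the general dynamics beyond the perturbative case as open.

The last section of [1] raises the first three of the following questions. The fourth is a conjecture of [8].

1. Is the steady state of the inhibitory equation (E2) unique?
2. Are there periodic solutions that rely on both elapsed times? Are there continuous periodic solutions of (E1) or (E2)?
3. Is convergence to a steady state always exponential?
4. For (E1), is a steady state $(n_*,X_*)$ stable whenever $\int\partial_Xp(s,X_*)\,n_*\,ds<1$?

### Results

Call a rate *admissible* if it is smooth and bounded with all its derivatives (for $X\in\mathbb R$), $\inf p>0$, and $\sup|\partial_Xp|<1$. The equation is then globally well posed on the set $\mathcal P$ of probability densities [1, Theorem 1].

Let $G$ be a vector field on a compact manifold $\Sigma$, with flow $\phi_t$. We say that the equation *realizes* $G$ if there is a $C^r$ embedding $\iota:\Sigma\to L^1$, with values in $\mathcal P$, such that:

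- $t\mapsto\iota(\phi_tm)$ is a solution for every $m\in\Sigma$;
- there are $C,\gamma>0$ such that every solution starting in a neighbourhood of $\iota(\Sigma)$ in $\mathcal P$ satisfies, for some $m\in\Sigma$,
$$\|n(t)-\iota(\phi_tm)\|_{L^1}\le Ce^{-\gamma t}\operatorname{dist}(n(0),\iota(\Sigma)).$$

Throughout, $F$ is an arbitrary smooth vector field on a compact connected manifold $M$ without boundary, $r\ge1$ is an integer, and $\eta\in(0,1)$. We write $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Theorem 1 (two spikes, inhibition).** *There is an admissible rate with $-\eta<\partial_Xp<0$ for which (E2) realizes a field $G$ on $M$ with $\|G-F\|_{C^r}<\eta$.*

**Theorem 2 (one spike, excitation).** *There is an admissible rate with $\partial_sp\ge0$ and $0<\partial_Xp<\eta$ for which (E1) realizes a field $G$ on $M\times\mathbb T$ with $\|G-(F,\omega)\|_{C^r}<\eta$, for some constant $\omega>1/\eta$.*

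Thus the convergence theorem of [7] fails in the strongest sense once one more spike is remembered or the sign of the coupling is reversed.

**Corollary 3.** *For suitable rates as in Theorem 1, (E2) has arbitrarily many stable steady states, or a stable periodic solution, or an attractor carrying a transitive Anosov flow. For suitable rates as in Theorem 2, (E1) has arbitrarily many stable periodic solutions, or an attracting manifold with positive topological entropy. The periodic solutions are exponentially orbitally stable, and their activity $X(t)$ is nonconstant and $C^\infty$.*

**Theorem 4.** *There are admissible rates with each of the following properties.*

*(a) The rate satisfies the inequalities of Theorem 1, and all solutions of (E2) converge to one steady state $n_*$. For a nonempty open set of data, $\|n(t)-n_*\|_{L^1}\asymp t^{-1/2}$.*

*(b) The rate satisfies the inequalities of Theorem 2, and (E1) has a solution that converges to a steady state with $\|n(t)-n_*\|_{L^1}\asymp t^{-1/2}$.*

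*(c) The rate satisfies the inequalities of Theorem 2, and the only steady state of (E1) is linearly and nonlinearly unstable.*

So the answers to questions 1, 3 and 4 are no, and both answers to question 2 are yes. To our knowledge, chaos had not been proved for either equation.

The next fact shows that the circle in Theorem 2 cannot be removed, and that the rates in Theorem 1 cannot in general be nondecreasing in both ages.

**Proposition 5.** *For an admissible rate there is at most one steady state in each of these cases: (E1) with $\partial_sp\ge0$; (E2) with $\partial_sp,\partial_ap\ge0\ge\partial_Xp$.*

Our rates are constructed from $F$, and the resulting fluctuations of $X$ may be small relative to its mean. There is no conflict with the weak-coupling theorems, whose smallness threshold depends on the mixing rate of a single neuron. Our results show that no absolute threshold exists.

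**Method.** We follow the programme of realizing vector fields on invariant manifolds, as in Poláčik [10] and Vakulenko [11]. The difficulty here is that all interaction passes through one scalar, with a fixed sign. For Theorem 1, the last interspike interval stores a hidden state, and the population acts as a filter of $X$ whose output is fed back. The idea that feedback around a fading-memory filter is universal appears in Maass, Joshi and Sontag [12]. For Theorem 2, the coordinates of $M$ are stored in the harmonics of a collective oscillation.

## 2. Tools

Fix an integer $k\ge\max(r+1,4)$.

### 2.1 A common formulation

For (E2) use the coordinates $(s,l)$, where $l=a-s$ is the last interspike interval. A spike resets the state by $s\mapsto0$ in (E1) and by $(s,l)\mapsto(0,s)$ in (E2). For a bounded function $q$ and a finite signed measure $n$, put
$$J_qn=\mathrm{reset}_\#(qn)-qn .$$
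This lies in the space $\mathcal M_0$ of measures of mass zero, normed by total variation. Both equations read
$$\partial_tn+\partial_sn=J_{p(\cdot,X)}n,\qquad X=\langle p(\cdot,X),n\rangle. \tag{1}$$
We allow signed measures as solutions in the Duhamel sense, with time integrals taken setwise. Admissible rates have three elementary properties.

**(F1) Scaling.** Replacing $p$ by $\kappa\,p(\kappa s,\kappa a,X/\kappa)$ speeds up the dynamics by the factor $\kappa$, up to an isometry of $L^1$. It preserves admissibility, monotonicity and the range of $\partial_Xp$.

**(F2) The activity of a solution in $\mathcal P$ is $C^\infty$.** For test functions $\psi$ bounded with all derivatives, possibly depending on parameters,
$$\partial_t\langle\psi,n\rangle=\langle\partial_s\psi+p(\cdot,X)(\psi\circ\mathrm{reset}-\psi),n\rangle .$$
If all such moments are $C^j$, then so is $X$, by the implicit function theorem. The moments are then $C^{j+1}$.

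**(F3) A bounded solution of mass one, defined for all $t\in\mathbb R$, lies in $\mathcal P$ and is determined by its activity.** Given $X(\cdot)$, the evolution is linear, Markov, and preserves $\mathcal P$. Since $0<\inf p\le\sup p<\infty$, its transition kernel over time 2 dominates a fixed multiple of Lebesgue measure on the unit interval or square. Hence it contracts $\mathcal M_0$ uniformly. So $n(t)$ is the limit, as $t_0\to-\infty$, of the linear solutions started at time $t_0$ from a fixed element of $\mathcal P$. In particular, $n$ is constant if $X$ is.

### 2.2 Attracting manifolds

Let $\Sigma$ be a compact invariant submanifold, without boundary, of a finite-dimensional $C^k$ flow. Call it *$k$-attracting* if, for some $\alpha>k\beta>0$:

- the linearized flow on $T\Sigma$ is $O(e^{\beta|t|})$ for $t\in\mathbb R$;
- the induced flow on the quotient normal bundle is $O(e^{-\alpha t})$ for $t\ge0$.

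The same definition applies to diffeomorphisms. We use the following theorem [13; 14, Theorem 4.1].

**Persistence.** *A $k$-attracting manifold is $C^k$ and attracts a neighbourhood exponentially, with asymptotic phase. Every $C^k$-close vector field or diffeomorphism has a $C^k$-close $k$-attracting manifold.*

For vector fields, the induced fields are then $C^{k-1}$-close.

We also use a *nesting* remark. Suppose $\Sigma$ is $k$-attracting inside an invariant submanifold $\Sigma'$, and along $\Sigma$ the directions normal to $\Sigma'$ contract at a rate greater than $k\beta$. Then $\Sigma$ is $k$-attracting in the whole space, because its normal linear flow is block triangular.

### 2.3 Reduction to finite dimensions

Consider on $\mathcal M_0$ the equation
$$u(t)=U_tu(0)+\varepsilon\int_0^tU_{t-\tau}\,\mathcal N_\varepsilon(u(\tau))\,d\tau \tag{2}$$
under two hypotheses.

**(H1)** $U_t$ is a semigroup given by measurable kernels. It commutes with a finite-rank projection $\Pi$ whose coefficients are integrals of bounded Borel functions. On $E=\operatorname{ran}\Pi$ it is a bounded group $e^{t\Lambda}$, and $\|U_t(I-\Pi)\|\le Ke^{-\gamma t}$ with $\gamma>0$.

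**(H2)** $\mathcal N_\varepsilon(u)$ is a finite combination of fixed elements of $\mathcal M_0$ and of terms $J_qu$. The coefficients are smooth functions of $\varepsilon$ and of finitely many moments $\langle\psi,u\rangle$ with $\psi$ bounded. On each bounded set of $u$ they are defined for small $|\varepsilon|$.

Fix $R$ and $\chi\in C_c^\infty(E)$ with $\chi=1$ on $\{|z|\le R\}$. Let $(2_\chi)$ denote (2) with $\mathcal N_\varepsilon(u)$ multiplied by $\chi(\Pi u)$. Write $u=z+v$ with $z=\Pi u$.

**Lemma 6.** *For small $\varepsilon>0$ there is $h:E\to\ker\Pi$ with $\|h\|_{C^k}=O(\varepsilon)$ and the following properties.*

*(i) If $z$ solves the reduced equation*
$$\dot z=\Lambda z+\varepsilon\chi(z)\,\Pi\mathcal N_\varepsilon(z+h(z)), \tag{3}$$
*then $z+h(z)$ solves $(2_\chi)$. On $\{|z|\le R\}$, the field in (3) is $\Lambda z+\varepsilon\Pi\mathcal N_0(z)+O(\varepsilon^2)$ in $C^k$.*

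*(ii) Let $u$ solve $(2_\chi)$ with $\|v(0)\|\le R$, and put $d_0=\|v(0)-h(z(0))\|$. Then some solution $\tilde z$ of (3) satisfies*
$$|z-\tilde z|\le C\varepsilon d_0e^{-\gamma t/2},\qquad\|u-\tilde z-h(\tilde z)\|\le Cd_0e^{-\gamma t/2}.$$

*(iii) $h$ depends continuously, in the uniform norm, on parameters in $\mathcal N_\varepsilon$. If $\mathcal N_\varepsilon(0)=0$, then $h(0)=0$.*

*Proof.* This is the Lyapunov–Perron argument [15, Chapter 6]. We include it because $U_t$ is not strongly continuous.

Write $\chi\mathcal N_\varepsilon=f+g$ with $f\in E$ and $g\in\ker\Pi$. Both terms are bounded in $C^{k+1}$ on $\{\|v\|\le KR+2\}$, uniformly in $\varepsilon$. Let $\mathcal H$ be the closed unit ball of $C^{k,1}(E;\ker\Pi)$. By interpolation, it is complete for the uniform norm.

For $h\in\mathcal H$, let $\phi^h_t$ be the flow of $\Lambda z+\varepsilon f(z,h(z))$. By Gronwall's lemma, its derivatives of orders $1,\dots,k$ and their Lipschitz constants are at most $Ce^{C\varepsilon|t|}$. Also $|\phi^h_t-\phi^{h'}_t|\le Ce^{C\varepsilon|t|}\|h-h'\|_\infty$. Therefore
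$$(\mathcal Th)(z)=\varepsilon\int_0^\infty U_t\,g\big(\phi^h_{-t}z,h(\phi^h_{-t}z)\big)\,dt$$
has $C^{k,1}$ norm $O(\varepsilon)$, and $\mathcal T$ is a uniform contraction of $\mathcal H$. Its fixed point satisfies (i) and (iii).

For (ii), the solution exists globally with $\|v(t)\|\le KR+C\varepsilon$. Put $d(t)=\|v(t)-h(z(t))\|$, and let $z^T$ solve (3) with $z^T(T)=z(T)$. Gronwall's lemma, applied backwards, gives
$$|z-z^T|(t)\le C\varepsilon\int_t^Te^{C\varepsilon(\tau-t)}d(\tau)\,d\tau\qquad(t\le T).$$
Subtract the Duhamel formulas for $v$ and $h(z^T)$ and insert this bound:
$$d(T)\le Ce^{-\gamma T}d_0+C\varepsilon\int_0^Te^{-\gamma(T-t)}d(t)\,dt .$$
Hence $d(T)\le Cd_0e^{-\gamma T/2}$, and so $|z-z^T|(t)\le C\varepsilon d_0e^{-\gamma t/2}$. Take for $\tilde z$ a subsequential limit of $z^T$ as $T\to\infty$. ∎

**Lifting.** Suppose that, near the graph of $h$ over $\{|z|\le R\}$, equation (2) is (1) for an admissible rate after an affine change of unknown. Suppose also that (3) has a $k$-attracting manifold $\Sigma\subset\{|z|<R\}$. Then (1) realizes the restriction of (3) to $\Sigma$.

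Indeed, the graph over $\Sigma$ lies in $\mathcal P$ by (i) and (F3). By (ii) and asymptotic phase, nearby solutions of $(2_\chi)$ satisfy the required exponential estimate. In particular they stay where the cut-off is inactive, so they solve (1).

## 3. Proof of Theorem 1

### 3.1 Finite-state networks

**Proposition 7.** *There are a finite set $I$, real numbers $c_i$, and smooth nonincreasing functions $q_{ij}\ge0$, constant near $\pm\infty$, with the following property. On the hyperplane $\sum y_i=1$, the system*
$$\dot y_j=\sum_{i\ne j}\big(y_iq_{ij}(x)-y_jq_{ji}(x)\big),\qquad x=\sum_ic_iy_i, \tag{4}$$
*has a $k$-attracting copy of $M$ carrying a field as $C^r$-close to $F$ as we wish.*

*Proof.* Fix $\beta>0$ such that all fields $C^1$-near $F$ have linearized flows $O(e^{\beta|t|})$. Fix $\alpha>k\beta$ and put $N=2\dim M+1$.

**Step 1: one scalar observes the flow.** This is a form of Takens' theorem [16]. Perturb $F$ so that it has finitely many zeros and $DF$ has simple eigenvalues at each. Let $L$ be differentiation along $F$. We claim that for some smooth $g:M\to(0,1)$, the map
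$$j_g=(g,Lg,\dots,L^{N-1}g)$$
is an embedding.

Embed $M$ in a Euclidean space. Let $g$ range over polynomials of a fixed degree, large enough to realize arbitrary $N$-jets at any two points. Suppose $F(m)\neq0$, $m'\ne m$ and $0\ne v\in T_mM$. Flow-box coordinates show that the linear maps
$$g\mapsto j_g(m)-j_g(m'),\qquad g\mapsto Dj_g(m)v$$
are onto $\mathbb R^N$. The pairs $(m,m')$ and $(m,v)$ range over manifolds of dimension less than $N$. By Sard's theorem, for almost every $g$ neither expression ever vanishes.

Almost every $g$ also separates the zeros of $F$ and makes $dg$ a cyclic covector of $DF$ at each zero. There $Dj_g=(dg\,DF^i)_{i<N}$ is injective. An affine change of $g$ proves the claim.

Put $\tilde L=g^2L$. Then $\tilde L^ig$ equals $g^{2i}L^ig$ plus a polynomial in $g,\dots,L^{i-1}g$. So $(\tilde L^ig)_{i<N}$ is also an embedding. For large $\lambda>\alpha$, let $\lambda_i=i\lambda$ for $1\le i\le N$, and define
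$$x=\prod_j(1+\tilde L/\lambda_j)\,g,\qquad\Xi_i=\prod_{j\ne i}(1+\tilde L/\lambda_j)\,g .$$
The polynomials defining the $\Xi_i$ form a basis of those of degree less than $N$, so $\Xi$ embeds $M$ in $\mathbb R^N$. Moreover
$$\tilde L\,\Xi=A\,\Xi+Bx,\qquad A=-\operatorname{diag}(\lambda_i),\quad B=(\lambda_i)_i .$$
As $\lambda\to\infty$, $x\to g$ in $C^k$. Fix $\lambda$ so that $0<x<1$ and $(g/x)^2F$ is close to $F$. Identify $M$ with $\Xi(M)$.

**Step 2: feedback makes $M$ attracting.** Let $H_0$ be a smooth extension of $x$ to $\mathbb R^N$. The field $A\xi+BH_0(\xi)$ leaves $M$ invariant. Let $\phi_t$ be its flow on $M$, let $\Psi_t$ be its linear flow on the normal bundle, and let $B_m$ be the class of $B$ in the normal space at $m$. We use a weighted controllability Gramian, as in [17]:
$$b_m(t)=\Psi_t^{-1}B_{\phi_tm},\qquad Q_m=\int_0^1e^{-2\alpha t}\,b_m(t)b_m(t)^{\mathsf T}dt .$$

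The pair $(A,B)$ is controllable because the $\lambda_i$ are distinct and nonzero. So is the time-dependent pair $(A+B\,dH_0,B)$ along any orbit, since the control can absorb the added term. Hence the vectors $b_m(t)$, $0\le t\le1$, span the normal space. Thus $Q_m$ is positive definite, and it is smooth in $m$.

Choose $H$ equal to $H_0$ on $M$, with $d(H-H_0)_m=-B_m^{\mathsf T}Q_m^{-1}$ on normal vectors. Trivialize the normal bundle along an orbit by $\Psi_t$. The normal equation for $A\xi+BH(\xi)$ becomes $\dot v=-bb^{\mathsf T}Q^{-1}v$, while
$$\dot Q=2\alpha Q-b(t)b(t)^{\mathsf T}+e^{-2\alpha}b(t+1)b(t+1)^{\mathsf T}.$$
It follows that $\frac d{dt}(v^{\mathsf T}Q^{-1}v)\le-2\alpha\,v^{\mathsf T}Q^{-1}v$. So normal vectors decay at rate $\alpha$.

Now consider, near $M$,
$$\dot\xi=H(\xi)^{-2}\big(A\xi+BH(\xi)\big). \tag{5}$$
On $M$ this is $(g/x)^2F$. The factor $H^{-2}\ge1$ only reparametrizes and speeds up the normal linear flow. Hence $M$ is $k$-attracting for (5).

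Approximate $H$ in $C^k$ near $M$ by a polynomial. By persistence, we may assume that $H$ is a polynomial of degree at most $D$, with $D\ge1$, and that (5) has a $k$-attracting manifold $M_1$ carrying a field close to $F$. On $M_1$ we have $0<H<1$.

**Step 3: a Markov chain computes the feedback.** Let $I=\{0,1\}^{N\times D}$. The bit $\sigma_{i,m}$ flips
$$0\to1\ \text{ at rate }\ \lambda_i/x,\qquad 1\to0\ \text{ at rate }\ \lambda_i(1-x)/x^2 .$$
Both rates are positive and decreasing on $(0,1)$. Keep them on a compact subinterval containing $H(M_1)$ in its interior, and extend them as the statement requires. Define $c_\sigma$ by replacing each power $\xi_i^m$ in $H$ by $\sigma_{i,1}\cdots\sigma_{i,m}$.

For a set $S$ of bits, let $m_S=\sum_\sigma y_\sigma\prod_{b\in S}\sigma_b$. The $m_S$ with $S\neq\emptyset$ are coordinates on the hyperplane. Write $i(b)$ for the first index of the bit $b$. Then (4) becomes
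$$\dot m_S=x^{-2}\sum_{b\in S}\lambda_{i(b)}\big(x\,m_{S\setminus b}-m_S\big).$$
Put $\xi_i=m_{\{(i,1)\}}$ and $d_S=m_S-\prod_{b\in S}\xi_{i(b)}$. By the product rule, the $d_S$ satisfy the same triangular linear system, with $d_\emptyset=0$.

So $\{d=0\}$ is invariant, and it is normally contracted at every rate below $\lambda$. On it $x=H(\xi)$ and $\xi$ solves (5). The nesting remark finishes the proof. ∎

### 3.2 Storing the state in the last interspike interval

Fix $\kappa>0$ so that $r_i=\frac12+\kappa c_i\in(0,1)$ for all $i\in I$. Choose nonzero smooth 1-periodic functions $\rho_i\ge0$ with disjoint supports, and put
$$S_i(s)=e^{-\int_0^s\rho_i},\qquad f_i=\rho_iS_i .$$
Multiply $\rho_i$ by a constant so that $\int_0^\infty S_i=1/r_i$. This is possible because the integral decreases continuously from $\infty$ to a limit below 1 as the constant grows. Take a smooth 1-periodic partition of unity $(\chi_i)$ with $\chi_i=1$ on $\operatorname{supp}\rho_i$, and set
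$$p_0(s,l)=\sum_i\chi_i(l)\rho_i(s).$$

Let $P_t$ be the Markov semigroup with rate $p_0$. Each class $\Omega_i=\{l\in\operatorname{supp}\rho_i\}$ is invariant. Within it the spikes form a renewal process with interval density $f_i$. The density $n_i=r_iS_i(s)f_i(l)$ is stationary, with activity $r_i$.

Doeblin's condition holds in $\Omega_i$. Indeed, $f_i$ is continuous and positive on an interval, so some convolution power of it is bounded below by a positive constant on an interval $[t_0-3,t_0]$. From any state, the first spike occurs before time 1 with a fixed positive probability. Hence the law at time $t_0$ dominates a fixed multiple of $S_i(s)f_i(l)$ on $[0,1]^2$.

From an arbitrary state, the first spike time has a uniform exponential tail, and that spike puts the neuron in some $\Omega_i$. Let $\pi_i(s,l)$ be the probability of entering $\Omega_i$ in this way. Then
$$\|P_t-\Pi\|\le Ke^{-\gamma t},\qquad\Pi n=\sum_i\langle\pi_i,n\rangle\,n_i .$$
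Thus (H1) holds with $U_t=P_t$ and $\Lambda=0$.

Define
$$p=p_0+\varepsilon q+\varepsilon^2(2-\tanh X),\qquad q(s,l,X)=\sum_{i\ne j}\frac{\chi_i(l)\rho_j(s)}{\langle\rho_j,n_i\rangle}\;q_{ij}\!\left(\frac{X-1/2}{\kappa}\right).$$
For small $\varepsilon$, this rate is admissible and $-\eta<\partial_Xp<0$.

Put $u=n-n_{i_0}$ for a fixed $i_0$, and solve for $X$ by the implicit function theorem. Then (1) takes the form (2), (H2) holds, and $\mathcal N_0(u)=J_{q(\cdot,X)}n$ with $X=\langle p_0,n\rangle$.

If $n=\sum y_in_i$ with $\sum y_i=1$, then $X=\frac12+\kappa x$, where $x=\sum c_iy_i$. A spike at an age $s\in\operatorname{supp}\rho_j$ sends the neuron to $\Omega_j$. Hence
$$\Pi\mathcal N_0=\sum_{i\ne j}y_i\,q_{ij}(x)\,(n_j-n_i).$$
So the reduced field divided by $\varepsilon$ is the field (4), up to $O(\varepsilon)$ in $C^k$. Take $R$ large and then $\varepsilon$ small. Proposition 7, persistence, lifting and (F1) prove Theorem 1. ∎

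## 4. Proof of Theorem 2

### 4.1 Envelope equations

Write $[\,\cdot\,]$ for the average over $\theta\in\mathbb T$. Given integers $1=\nu_0<\nu_1<\dots<\nu_d$ and real polynomials $g_0,\dots,g_d$, define a vector field on $\mathbb C^{d+1}$ by
$$V_j(z)=\big[g_j(w)\,e^{-i\nu_j\theta}\big],\qquad w=2\operatorname{Re}\sum_{m=0}^dz_me^{i\nu_m\theta}. \tag{6}$$
It commutes with the rotations $z_j\mapsto e^{i\nu_j\varphi}z_j$.

**Lemma 8.** *The data can be chosen so that $V$ has a rotation-invariant $k$-attracting manifold $\Sigma$, with a smooth map $\mathrm{pr}$ from a neighbourhood of $\Sigma$ to $M\times\mathbb T$ such that:*

- *$\mathrm{pr}$ turns the rotation of angle $\varphi$ into translation by $\varphi$ in $\mathbb T$;*
- *$\mathrm{pr}|_\Sigma$ is a diffeomorphism that sends $V$ to a field as $C^r$-close to $(F,0)$ as we wish.*

*Proof.* Embed $M$ in $\mathbb R^d$, with nearest-point projection $\pi$. For large $A_0$, the manifold $M$ is $k$-attracting for $F(\pi y)-A_0(y-\pi y)$. By approximation and persistence, some polynomial field $Y$ on $\mathbb R^d$ has a $k$-attracting manifold $M'$ close to $M$, carrying a field close to $F$. Let $D\ge1$ bound the degree of $Y$.

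For a polynomial $g$, put
$$\ell_{m,\nu}(g)=\big[g^{(m)}(2\cos\theta)\cos\nu\theta\big]\qquad(m,\nu\ge0).$$
This functional vanishes on $w^j$ for $j<m+\nu$, but not for $j=m+\nu$. So functionals with distinct values of $m+\nu$ are linearly independent.

**The carrier.** There is a real polynomial $g_*$ with
$$\ell_{m,1}(g_*)=0\quad(0\le m\le D),\qquad\big[2\cos^2\theta\;g_*'(2\cos\theta)\big]=-1 .$$
Otherwise the last functional would be a combination of the others. Applying this relation to the power series of $e^{\xi w}$ would make $2\xi I_1'(2\xi)$ a polynomial multiple of the Bessel function $I_1(2\xi)$. That is impossible, since $I_1$ has zeros other than 0.

Take $\nu_j=Q^j$, with an integer $Q>\max(3,D,1+\deg g_*)$. For small $\mu>0$, use coordinates $(\rho,y,\varphi)\in\mathbb R\times\mathbb C^d\times\mathbb T$ given by
$$z_0=(1+\mu^{D+1/2}\rho)\,e^{i\varphi},\qquad z_j=\mu\,y_j\,e^{i\nu_j\varphi}\quad(j\ge1).$$
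By symmetry we may compute at $\varphi=0$. There
$$w=2\cos\theta+\mu v+2\mu^{D+1/2}\rho\cos\theta,\qquad v=2\operatorname{Re}\sum_{j\ge1}y_je^{i\nu_j\theta}.$$
All error terms below are in $C^k$ on bounded sets of $(\rho,y)$.

The frequencies of $v^m$ lie in $Q\mathbb Z$, while those of $g_*^{(m)}(2\cos\theta)e^{-i\theta}$ have modulus less than $Q$. So for $m\le D$ the average of their product is $\ell_{m,1}(g_*)[v^m]=0$. Take $g_0=Ag_*$, with $A$ chosen below. Taylor's formula gives
$$\dot\rho=-A\rho+O(\mu^{1/2}),\qquad\dot\varphi=O(\mu^{D+1}).$$

**The harmonics.** Let $\mathcal C$ be the space of real cosine polynomials with frequencies in $Q\mathbb Z$. Fix $j\ge1$, $0\le m\le D$ and $a\in\mathcal C$. The functionals $\ell_{m',\nu}$ with $m'\le D$ and $\nu\in Q\mathbb Z_{\ge0}$ are independent. Hence there is a real polynomial $g$ such that, for all $y$,
$$\frac1{m'!}\big[g^{(m')}(2\cos\theta)\,v^{m'}e^{-i\nu_j\theta}\big]=\delta_{mm'}\big[a\,v^me^{-i\nu_j\theta}\big]\qquad(m'\le D).$$
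Including $\mu^{1-m}g$ in $g_j$ therefore adds to $\dot y_j$ the term
$$\big[a\,v^me^{-i\nu_j\theta}\big]+O(\mu^{1/2}). \tag{7}$$

For real $y$, the bracket in (7) is a real homogeneous polynomial of degree $m$. Its coefficient of $y^\alpha$ is a fixed nonzero multiple of
$$\Big[a\,\cos\nu_j\theta\prod_i(\cos\nu_i\theta)^{\alpha_i}\Big].$$
The functions multiplying $a$ belong to $\mathcal C$ and have distinct degrees $\nu_j+\sum\alpha_iQ^i$. So these coefficients can be prescribed freely. Summing terms (7), we obtain a polynomial map $\tilde Y(y,\bar y)$ that equals $Y$ on $\mathbb R^d$.

The choice $m=1$, $a=-A(1-2\cos2\nu_j\theta)$ adds the term $-A(y_j-\bar y_j)$. Altogether, up to errors $O(\mu^{1/2})$ that do not depend on $\varphi$,
$$\dot\rho=-A\rho,\qquad\dot y=\tilde Y(y,\bar y)-A(y-\bar y),\qquad\dot\varphi=0 .$$

In this limit system, the subspace $\{\rho=0,\ y\in\mathbb R^d\}$ is invariant. Along $M'$ it is normally contracted at a rate at least $A-C$, with $C$ independent of $A$. For large $A$, nesting shows that $M'$ is $k$-attracting in the $(\rho,y)$ space. For small $\mu$ it persists as a manifold $M''$. Take $\Sigma=M''\times\mathbb T$ and $\mathrm{pr}(\rho,y,\varphi)=(\pi(\operatorname{Re}y),\varphi)$. ∎

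### 4.2 A network with prescribed neutral frequencies

Let $N$ be a large integer and put $c=N^{-1/2}$. Let $T$ be a Gamma variable with shape $N$ and mean 1. As base rate take $c$ plus the hazard rate of $T$:
$$p_0(s)=c+N\,\frac{(Ns)^{N-1}/(N-1)!}{\sum_{j<N}(Ns)^j/j!}.$$
It is bounded with all derivatives, and $p_0'>0$ for $s>0$. Its survival function is $S(s)=e^{-cs}\,\mathbb P(T>s)$. Its steady state is $n_*=X_*S$, and $X_*\to1$ as $N\to\infty$.

Since $J_cu=-cu$ on $\mathcal M_0$, the semigroup $P_t$ with rate $p_0$ has norm at most $e^{-ct}$ there. For $\operatorname{Re}\lambda>-c$ and bounded $q$, define
$$\mathcal R(\lambda)=\int_0^\infty e^{-\lambda t}P_t\,dt,\qquad\Gamma_q(\lambda)=\langle q,n_*\rangle+\langle p_0,\mathcal R(\lambda)J_qn_*\rangle .$$
This is the linear response function that also governs the criterion of [8].

The measure $\psi=\mathcal R(\lambda)J_qn_*$ solves $(\lambda+\partial_s+p_0)\psi=\Gamma_q\delta_0-qn_*$. Hence
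$$\psi(s)=S(s)\Big(\Gamma_qe^{-\lambda s}-X_*\int_0^sq(\sigma)e^{-\lambda(s-\sigma)}d\sigma\Big).$$
Since $\psi$ has mass zero,
$$\Gamma_q(\lambda)=\frac{\mathcal I_q(\lambda)}{1-\mathbb E\,e^{-(\lambda+c)T}},\qquad\mathcal I_q(\lambda)=X_*\,\mathbb E\int_0^Tq(s)e^{-cs}\big(1-e^{-(\lambda+c)(T-s)}\big)ds. \tag{8}$$

**Lemma 9.** *Let $\nu_0,\dots,\nu_d$ be distinct positive integers, and put $\lambda_j=2\pi i\nu_j$. For large $N$ there are a smooth function $b$ and a real vector space $\mathcal E\subset C_c^\infty(0,1)$ such that:*

*(i) $0<\inf b\le\sup b<\eta$, and $b'\in C_c^\infty(0,1)$;*

*(ii) the zeros of $1-\Gamma_b$ in $\{\operatorname{Re}\lambda\ge0\}$ are exactly the $\pm\lambda_j$, and they are simple;*

*(iii) $q\mapsto(\Gamma_q(\lambda_j))_j$ is an isomorphism from $\mathcal E$ onto $\mathbb C^{d+1}$.*

*Proof.* Write $\hat q(\nu)=\int_0^1q(s)e^{2\pi i\nu s}ds$. Let $\mathcal E$ be spanned by mean-zero functions in $C_c^\infty(0,1)$ that are $L^1$-close to the functions $\cos2\pi\nu_js$ and $\sin2\pi\nu_js$. Then $q\mapsto(\hat q(\nu_j))_j$ is an isomorphism onto $\mathbb C^{d+1}$.

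Let $q_*$ be the preimage of $(1,\dots,1)$. It is $L^1$-close to $2\sum_j\cos2\pi\nu_js$. So on a small closed ball $\mathcal B\subset\mathcal E$ around $q_*$ we have $|\hat q(\nu)|\le\frac12$ for all $\nu\notin\{\pm\nu_j\}$. Fix $\vartheta>0$ so small that
$$B=1-\vartheta-\vartheta q\ \ge\ \tfrac12\qquad(q\in\mathcal B),$$
and put $b=cB$. Then (i) holds for large $N$. All estimates below are uniform in $q\in\mathcal B$.

As $N\to\infty$, for bounded $f$ we have $\mathcal I_f(\lambda)\to\int_0^1f(s)(1-e^{-\lambda(1-s)})\,ds$, locally uniformly in $\lambda\in\mathbb C$. At $\lambda=2\pi i\nu$ the limit is $\hat f(0)-\hat f(\nu)$. This gives (iii).

By (8), the zeros in (ii) are those of
$$\Delta(\lambda)=1-\mathbb E\,e^{-(\lambda+c)T}-c\,\mathcal I_B(\lambda).$$
For $\operatorname{Re}\lambda\ge0$ we have
$$|1-\mathbb E\,e^{-(\lambda+c)T}|\ge1-\mathbb E\,e^{-cT}=c+O(c^2),\qquad\mathcal I_B(\lambda)=1-\vartheta+o(1)+O(1/|\lambda|).$$
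The second estimate follows by integration by parts, since $Be^{-cs}$ has uniformly bounded variation. So there is $L>2\pi\max\nu_j$, with $L\notin2\pi\mathbb Z$, such that for all large $N$ there is no zero with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge L$.

On $\{|\lambda|\le L\}$,
$$\mathbb E\,e^{-(\lambda+c)T}=\Big(1+\frac{\lambda+c}N\Big)^{-N}=e^{-\lambda-c}+O(c^2).$$
By Rouché's theorem, $\Delta$ has one simple zero $\lambda^{(\nu)}$ near each point $2\pi i\nu$ of this disc, and no other. These zeros depend continuously on $q$. We have $\lambda^{(0)}=-c$ exactly. For $\nu\ne0$, expanding $\Delta$ gives
$$\lambda^{(\nu)}=2\pi i\nu+c\,\vartheta\,\big(\hat q(\nu)-1\big)+o(c).$$
Thus $\operatorname{Re}\lambda^{(\nu)}<0$ for $\nu\notin\{\pm\nu_j\}$.

Finally, the map $q\mapsto\big((\lambda^{(\nu_j)}-\lambda_j)/(c\vartheta)\big)_j$ converges uniformly on $\mathcal B$ to an affine isomorphism that vanishes at $q_*$. By Brouwer's theorem it has a zero for large $N$. For this $q$, (ii) follows by conjugation symmetry. ∎

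### 4.3 The linearized semigroup

Fix $N$ and $b$ as in Lemma 9, and put
$$\bar b=\langle b,n_*\rangle<1,\qquad W(u)=\frac{\langle p_0,u\rangle}{1-\bar b},\qquad\zeta=J_bn_* .$$
Define the semigroup $U_t$ on $\mathcal M_0$ by
$$U_tu=P_tu+\int_0^tW(U_\tau u)\,P_{t-\tau}\zeta\,d\tau. \tag{9}$$

Then $W(U_tu)$ solves a scalar Volterra equation with kernel $K(t)=W(P_t\zeta)=O(e^{-ct})$. Its Laplace transform satisfies $1-\tilde K=(1-\Gamma_b)/(1-\bar b)$. By Lemma 9 and the Riemann–Lebesgue lemma, for some $\gamma\in(0,c)$ the only zeros of $1-\tilde K$ in $\{\operatorname{Re}\lambda\ge-\gamma\}$ are the simple zeros $\pm\lambda_j$.

Under these conditions, the Paley–Wiener theorem [18, Chapter 7] says that the resolvent kernel of $K$ has the form
$$\sum_{\lambda=\pm\lambda_j}a_\lambda e^{\lambda t}+K_1(t),\qquad a_\lambda=-1/\tilde K'(\lambda),\qquad e^{\gamma t}K_1\in L^1 .$$
Substituting in (9) gives, in operator norm,
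$$U_t=\sum_\lambda e^{\lambda t}\,\Pi_\lambda+O(e^{-\gamma t}),\qquad\Pi_\lambda u=a_\lambda\,W(\mathcal R(\lambda)u)\;\mathcal R(\lambda)\zeta .$$
The semigroup law and the uniqueness of such expansions give $U_t\Pi_\lambda=\Pi_\lambda U_t=e^{\lambda t}\Pi_\lambda$, and then $\Pi_\lambda\Pi_{\lambda'}=\delta_{\lambda\lambda'}\Pi_\lambda$. So (H1) holds with $\Pi=\sum\Pi_\lambda$.

We have $W(\mathcal R(\lambda_j)\zeta)=\tilde K(\lambda_j)=1$. Hence the coordinates
$$z_j=a_{\lambda_j}W(\mathcal R(\lambda_j)u)$$
identify $E$ with $\mathbb C^{d+1}$. In them, $\Lambda z=(\lambda_jz_j)_j$ and $W=2\operatorname{Re}\sum_jz_j$.

### 4.4 The nonlinear rate

Let $g_0,\dots,g_d$ be real polynomials. By Lemma 9(iii), there is a unique $q(\cdot,w)\in\mathcal E$, polynomial in $w$, with
$$\frac{a_{\lambda_j}}{1-\bar b}\,\Gamma_{q(\cdot,w)}(\lambda_j)=g_j(w)\qquad(0\le j\le d).$$
Set
$$p(s,X)=p_0(s)+\varepsilon^2\big(b(s)\,w+\varepsilon\,q(s,w)\big),\qquad w=\frac{X-X_*}{\varepsilon^2}. \tag{10}$$
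With $n=n_*+\varepsilon^2u$, equation (1) becomes
$$\partial_tu+\partial_su=J_{p_0}u+J_{bw+\varepsilon q}(n_*+\varepsilon^2u),\qquad w=\langle p_0,u\rangle+\langle bw+\varepsilon q,\ n_*+\varepsilon^2u\rangle .$$
On bounded sets, the implicit function theorem gives
$$w=W(u)+\varepsilon\,\frac{\langle q(\cdot,W(u)),n_*\rangle}{1-\bar b}+O(\varepsilon^2).$$
We thus obtain (2), with the semigroup (9) and hypothesis (H2), where
$$\mathcal N_0(u)=J_qn_*+\frac{\langle q,n_*\rangle}{1-\bar b}\,\zeta,\qquad q=q(\cdot,W(u)).$$
The $z_j$ coordinate of $\Pi\mathcal N_0(u)$ is $a_{\lambda_j}\Gamma_q(\lambda_j)/(1-\bar b)=g_j(W(u))$. So on $\{|z|\le R\}$ the reduced equation is
$$\dot z_j=2\pi i\nu_jz_j+\varepsilon\,g_j\Big(2\operatorname{Re}\sum_mz_m\Big)+O(\varepsilon^2).$$
A change of variables $z=Z+\varepsilon\Psi(Z)$, with $\Psi$ polynomial, removes the nonresonant monomials at order $\varepsilon$. The resonant ones are exactly those of (6). Hence
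$$\dot Z=\Lambda Z+\varepsilon V(Z)+O(\varepsilon^2)\quad\text{in }C^k. \tag{11}$$

**Making the rate admissible.** Near the graph of $h$ over $\{|z|\le R\}$ we have $|w|<w_0$, with $w_0$ independent of $\varepsilon$. We modify (10) only for $|w|>w_0$. Replace $b(s)w$ by $b(s)\sigma(w)$, where $\sigma$ is bounded with all derivatives, $0<\sigma'\le1$, and $\sigma(w)=w$ on $[-w_0,w_0]$. Cut off $q$ so that it has compact support in $w$.

For small $\varepsilon$ we then have $p\ge c/2$ and
$$\partial_Xp=b\,\sigma'+\varepsilon\,\partial_wq\in(0,\eta).$$
Also $\partial_sp\ge0$. Indeed, $\partial_sp-p_0'$ is $O(\varepsilon^2)$ and is supported in a fixed compact subset of $(0,1)$, where $p_0'>0$.

**Conclusion.** Take $\nu_j$ and $g_j$ from Lemma 8, take $R$ large, and let $1/\varepsilon$ be a large integer. Speed up time by $1/\varepsilon$, using (F1). Then (11) becomes
$$\dot Z=\varepsilon^{-1}\Lambda Z+V(Z)+O(\varepsilon).$$
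The first term generates the rotations, at angular speed $\omega=2\pi/\varepsilon$. They commute with $V$ and return to the identity at time 1. Passing to the rotating frame shows that, near $\Sigma$, the time-one map is $O(\varepsilon)$-close in $C^k$ to that of $V$.

This map therefore has a $k$-attracting manifold $\Sigma_\varepsilon$ close to $\Sigma$. The manifold is invariant under the flow. Indeed, for small $t$ its time-$t$ image is a nearby compact invariant set of the time-one map, and so lies in $\Sigma_\varepsilon$.

The map $\mathrm{pr}$ restricts to a diffeomorphism from $\Sigma_\varepsilon$ to $M\times\mathbb T$. It sends the field $\varepsilon^{-1}\Lambda Z$ exactly to $(0,\omega)$. By Lemma 8, it sends the full field on $\Sigma_\varepsilon$ to one within $\eta$ of $(F,\omega)$ in $C^r$. Lifting proves Theorem 2. ∎

## 5. The remaining proofs

### Proof of Proposition 5

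Steady states correspond to fixed points of $\Phi$, where $\Phi(X)$ is the stationary activity for the frozen rate $p(\cdot,X)$.

For (E1), $\Phi=1/\int S_X$, where $S_X(s)=\exp(-\int_0^sp(\cdot,X))$. If $\partial_sp\ge0$, then $S_X(s+t)\le S_X(s)S_X(t)$. Hence
$$|\Phi'|=\Phi^2\,\Big|\iint\partial_Xp(s,X)\,S_X(s+t)\,ds\,dt\Big|\le\sup|\partial_Xp|<1 .$$

For (E2), take $X\le X'$ and start two neurons in the same state. Generate the $j$-th spike of each when its integrated hazard since the previous spike reaches a common exponential variable. If the last two spike times of the first neuron are no later than those of the second, its hazard for the next spike is at least as large at every time. By induction, every spike of the first neuron occurs no later than the corresponding spike of the second. So $\Phi$ is nonincreasing.

In both cases $\Phi$ has at most one fixed point. ∎

### Proof of Corollary 3

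Apply Theorem 1 to $F=\sin(m\theta)\,\partial_\theta$ on $\mathbb T$, to $F=\partial_\theta$, and to the geodesic flow of a compact hyperbolic surface. The stated properties are $C^1$-open.

In Theorem 2, choose $\tau\in(2\pi/\omega)\mathbb Z$ with $|\tau-1|\le2\pi\eta$. Passing to the rotating frame shows that the time-$\tau$ map of $G$ is $O(\eta)$-close in $C^1$ to $\phi_1^F\times\mathrm{id}$, uniformly in $\omega$.

If $F$ has $m$ hyperbolic sinks, the $m$ attracting circles above them persist. They are flow-invariant as in §4.4, so they are periodic orbits. If $F$ is Anosov, the time-$\tau$ map is partially hyperbolic with a nontrivial uniformly expanding foliation, so it has positive entropy.

The claims about the activity follow from (F2) and (F3). ∎

### Proof of Theorem 4

**(a)** Use §3.2 with $I=\{0,1\}$ and $c_i=i$, so that $x=y_1=:y$. For $\mu$ in a small closed disc around $0\in\mathbb R^2$, let
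$$v_\mu(y)=\mu_1+\mu_2(y-\tfrac12)-(y-\tfrac12)^3,\qquad H(y)=y+v_\mu(y).$$
Then $0<H<1$ near $[0,1]$. For large $A$, the rates $q_{01}=e^{-Ax}H$ and $q_{10}=e^{-Ax}(1-H)$ are decreasing there. Extend them as before, smoothly in $\mu$. System (4) becomes $\dot y=e^{-Ay}v_\mu(y)$.

Near $[0,1]$, the reduced field is therefore $\varepsilon e^{-Ay}\tilde v_\mu(y)$, with $\tilde v_\mu=v_\mu+O(\varepsilon)$ in $C^4$. By Lemma 6(iii) and interpolation, $\tilde v_\mu$ is continuous in $\mu$ in the $C^3$ norm. Its second derivative has a unique zero $y_\mu=\frac12+O(\varepsilon)$, and
$$\big(\tilde v_\mu(y_\mu),\ \tilde v_\mu'(y_\mu)\big)=\mu+O(\varepsilon).$$
By Brouwer's theorem this vanishes for some $\mu$. For that $\mu$,
$$\tilde v_\mu(y)=-(1+O(\varepsilon))\,(y-y_\mu)^3 .$$
So every nonconstant reduced solution starting near $[0,1]$ satisfies $|y(t)-y_\mu|\asymp t^{-1/2}$.

Every $n\in\mathcal P$ has $y=\langle\pi_1,n\rangle\in[0,1]$. For large $R$, Lemma 6(ii) therefore applies to all solutions in $\mathcal P$, and they all converge to the point of the graph above $y_\mu$. If $y(0)<\frac14$, the tracking solution is nonconstant, which gives the stated rate.

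**(b)** Use §§4.2–4.4 with $d=0$, $\nu_0=1$ and $g_0=-w^3/3$. Then $\mathcal N_\varepsilon(u)=O(\|u\|^2)$ and $h(0)=0$. Equation (11) reads
$$\dot Z=2\pi iZ-\varepsilon|Z|^2Z+O(\varepsilon^2),$$
and the remainder and its first derivative vanish at 0. The origin thus has eigenvalues $\pm2\pi i$, and the real part of its cubic normal form coefficient is $-\varepsilon+O(\varepsilon^2)<0$. So all small nonzero solutions satisfy $|Z(t)|\asymp t^{-1/2}$.

Before choosing $\varepsilon$, fix $u_0$ of mass zero with $|u_0|\le n_*$ and $\Pi u_0\ne0$. This is possible because $E\subset L^1$, and such functions span a dense subspace of $L^1\cap\mathcal M_0$. For small $\delta>0$, the datum $n_*+\varepsilon^2\delta u_0$ lies in $\mathcal P$. By Lemma 6(ii), its solution is tracked exponentially by a reduced solution with $\tilde z(0)=\delta(\Pi u_0+O(\varepsilon))\ne0$. This proves (b).

**(c)** Take instead $g_0=w-w^3/3$, so that $V(Z)=Z(1-|Z|^2)$. Since $q(\cdot,0)=0$, the density $n_*$ is a steady state. It is the only one, by Proposition 5.

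The eigenvalues of (11) at 0 are $\varepsilon\pm2\pi i+O(\varepsilon^2)$. Differentiating the invariant graph at 0 gives exponentially growing solutions of the linearized equation.

The disc $\{|Z|\le2\}$ is forward invariant, and 0 is a source. So there is a nonconstant bounded solution, defined for all times, that tends to 0 as $t\to-\infty$. By (F3) it lifts to a solution in $\mathcal P$. Hence $n_*$ is unstable in $\mathcal P$, although $\int\partial_Xp(s,X_*)\,n_*\,ds<\eta$. ∎

## References

1. N. Torres, B. Perthame, D. Salort, *A multiple time renewal equation for neural assemblies with elapsed time model*, Nonlinearity 35 (2022); arXiv:2108.10577.
2. K. Pakdaman, B. Perthame, D. Salort, *Dynamics of a structured neuron population*, Nonlinearity 23 (2010).
3. K. Pakdaman, B. Perthame, D. Salort, *Relaxation and self-sustained oscillations in the time elapsed neuron network model*, SIAM J. Appl. Math. 73 (2013).
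4. J. A. Cañizo, H. Yoldaş, *Asymptotic behaviour of neuron population models structured by elapsed-time*, Nonlinearity 32 (2019).
5. S. Mischler, C. Quiñinao, Q. Weng, *Weak and strong connectivity regimes for a general time elapsed neuron network model*, J. Stat. Phys. 173 (2018).
6. N. Torres, M. J. Cáceres, B. Perthame, D. Salort, *An elapsed time model for strongly coupled inhibitory and excitatory neural networks*, Physica D 425 (2021); arXiv:2103.10737.
7. B. Perthame, C. Rieutord, D. Salort, *Strongly nonlinear age structured equation, time-elapsed model and large delays*, arXiv:2503.09157.
8. M. J. Cáceres, J. A. Cañizo, N. Torres, *On the local stability of the elapsed-time model in terms of the transmission delay and interconnection strength*, arXiv:2504.17358.
9. Q. Cormier, E. Tanré, R. Veltz, *Hopf bifurcation in a mean-field model of spiking neurons*, arXiv:2008.11116.
10. P. Poláčik, *Imbedding of any vector field in a scalar semilinear parabolic equation*, Proc. Amer. Math. Soc. 115 (1992).
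11. S. A. Vakulenko, *Dissipative systems generating any structurally stable chaos*, Adv. Differential Equations 5 (2000).
12. W. Maass, P. Joshi, E. D. Sontag, *Computational aspects of feedback in neural circuits*, PLoS Comput. Biol. 3 (2007).
13. N. Fenichel, *Persistence and smoothness of invariant manifolds for flows*, Indiana Univ. Math. J. 21 (1971).
14. M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
15. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
16. F. Takens, *Detecting strange attractors in turbulence*, in Lecture Notes in Math. 898, Springer, 1981.
17. V. H. L. Cheng, *A direct way to stabilize continuous-time and discrete-time linear time-varying systems*, IEEE Trans. Automat. Control 24 (1979).
18. G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
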